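\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}

\def\Z{{\bf Z}}
\def\P{{\bf P}}
\def\A{{\bf A}}
\def\bk{{\bar k}}
\def\cO{\mathscr{O}}
\def\cU{\mathscr{U}}
\def\cE{\mathscr{E}}
\def\cF{\mathscr{F}}
\def\bw#1{{\textstyle\bigwedge^{#1}}}
\DeclareMathOperator{\Gr}{\mathsf{Gr}}
\DeclareMathOperator{\CGr}{\mathsf{CGr}}
\DeclareMathOperator{\OGr}{\mathsf{OGr}}
\DeclareMathOperator{\LGr}{\mathsf{LGr}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{lemm}{Lemma}[section]
\newtheorem{theo}[lemm]{Theorem}
\newtheorem{prop}[lemm]{Proposition}

\begin{document}

\title{On the Hasse principle for Mukai varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Hasse principle and weak approximation for all smooth Gushel--Mukai varieties of dimension at least~4 over a number field. More generally, we prove them for all Mukai varieties of dimension at least~4 other than fourfolds of genus~8.
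\end{abstract}

\maketitle

\section{Introduction}

A \emph{Mukai variety} of dimension $n\ge3$ and genus $g\ge6$ over a field $k$ of characteristic~0 is a smooth projective variety $X$ such that $\Pic(X_\bk)$ is generated by an ample class $H$ with
\[
-K_X=(n-2)H\qquad\text{and}\qquad H^n=2g-2 .
\]

When $n\ge4$, these varieties are of two kinds (\cite{Mu,BKM}). If $g=6$, then $n\le 6$ and $X_\bk$ is a Gushel--Mukai (GM) variety, that is, a dimensionally transverse intersection of the cone over $\Gr(2,5)$ with a linear space and a quadric. Otherwise, $g$ is $7$, $8$, $9$, or $10$, and $X_\bk$ is a transverse linear section of the corresponding homogeneous space
\[
\Sigma_7=\OGr_+(5,10),\quad \Sigma_8=\Gr(2,6),\quad \Sigma_9=\LGr(3,6),\quad \Sigma_{10}\subset\Gr(2,7),
\]
the last one being the adjoint variety of the group $\mathrm G_2$.

Assume from now on that $k$ is a number field. Colliot-Th\'el\`ene conjectured in \cite{CT2} that the rational points of a smooth projective rationally connected variety are dense in its Brauer--Manin set. For a Mukai variety $X$, this means that $X(k)$ should be dense in $X(\A_k)=\prod_vX(k_v)$: both the Hasse principle and weak approximation should hold.

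This is classical for forms of the homogeneous spaces themselves. When $n\ge4$, $g\ge7$, and $(g,n)\ne(9,4)$, Kuznetsov and Prokhorov showed that $X$ is rational as soon as it has a rational point (\cite[Theorem~1.2]{KP}). This gives weak approximation but leaves the existence of a point open (see \cite{Pi} for results over $C_1$ fields). In genus~6, one cannot rely on rationality at all: a very general complex GM fourfold is irrational (\cite{BMP}), and GM varieties of dimension 4, 5, or 6 may have a disconnected real locus. To our knowledge, neither the Hasse principle nor weak approximation had been established for GM varieties.

We prove here that \emph{$X(k)$ is dense in $X(\A_k)$ for every Mukai variety $X$ of dimension $n\ge4$ with $(g,n)\ne(8,4)$} (Theorem~\ref{theorem:main}). The result is unconditional and requires no generality assumption on $X$.

The main case is that of GM fourfolds. The conjecture is a stable birational invariant, so we may replace $X$ with the projectivization $\P_X(\cU)$ of its tautological bundle. This fivefold has a conic fibration over $\P^4$ with a sextic discriminant (\cite[Section~4.2]{DK1}). Over a general line, one gets a conic bundle with six degenerate fibers, for which the conjecture is open in general. However, the lines through one distinguished point of $\P^4$ give only four degenerate fibers, and for such surfaces the conjecture is known. We pass from these surfaces to $\P_X(\cU)$ by Harari's fibration theorem, as he did in \cite{Ha} for cubic hypersurfaces containing a line. This requires the surfaces to remain geometrically integral in codimension~1, which we deduce from the equality $c_2(\cU)^2=2$.

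Section~\ref{section:reductions} collects the arithmetic results that we use and reduces the problem to one dimension for each genus. Section~\ref{section:gm} treats GM fourfolds. In Section~\ref{section:higher}, we treat fourfolds of genus 7, 9, and 10 and fivefolds of genus 8, and we deduce the main theorem.

\section{Fibrations and Mukai varieties over number fields}\label{section:reductions}

\subsection{The fibration method}

Let $Z$ be a geometrically integral $k$-variety and let $Z^c$ be a smooth projective model. We call $Z$ rationally connected if $Z^c_\bk$ is. In that case, we say that $Z$ \emph{satisfies} (BM) if $Z^c(k)$ is dense in $Z^c(\A_k)^{\Br(Z^c)}$. This property only depends on the stable birational class of $Z$ (see \cite[Section~13.3]{CTS}). It holds for smooth quadrics of positive dimension, and it holds trivially when $Z^c(\A_k)$ is empty.

\begin{lemm}\label{lemma:conics}
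Let $\cE$ be a vector bundle of rank $3$ and degree at least $-2$ on $\P^1_k$, with a generically nondegenerate $\cO$-valued quadratic form. The conic bundle surface that it defines satisfies \textup{(BM)}.
\end{lemm}

\begin{proof}
The discriminant is a nonzero section of $(\det\cE)^{-2}$, hence a smooth relatively minimal model has at most four degenerate geometric fibers. All such conic bundles satisfy (BM): this is standard when there are at most three degenerate fibers, and it is proved in \cite{CSS,Sa,CT1} when there are four (see \cite[Section~1]{BMS}).
\end{proof}

We also need the following standard consequence of Harari's theorem.

\begin{prop}\label{prop:fibration}
Let $Z$ be a smooth geometrically integral $k$-variety and let $f\colon Z\to\A^m$ be a morphism with rationally connected general fibers. Assume that
\begin{itemize}
\item outside a closed subset of $\A^m$ of codimension at least $2$, the fibers are geometrically integral of dimension $\dim(Z)-m$;
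\item the fibers over the $k$-points of some dense open subset satisfy \textup{(BM)}.
\end{itemize}
Then $Z$ satisfies \textup{(BM)}.
\end{prop}

\begin{proof}
Assume $m=1$ and extend $f$ to a morphism $Z^c\to\P^1$, where $Z^c$ is a smooth projective compactification. Each fiber over $\A^1$ is split, that is, contains a geometrically integral open subscheme. Harari's theorem (\cite{Ha}; see \cite[Theorem~1.3(i)]{HWW} for this form) says that a smooth projective variety satisfies (BM) if it has a morphism to $\P^1$ with rationally connected geometric generic fiber, split fibers over $\A^1$, and all but finitely many rational fibers satisfying (BM). This settles the case $m=1$.

Assume $m\ge2$ and remove from $Z$ the preimage of the exceptional subset. The map $f$ is then flat with geometrically integral fibers over its image. Let $f_1\colon Z\to\A^1$ be its first coordinate. Since every hyperplane meets the image of $f$, all fibers of $f_1$ are geometrically integral. A general fiber is smooth, and it is rationally connected by \cite{GHS}. All but finitely many rational fibers satisfy (BM), by induction on $m$. We conclude by applying the first case to $f_1$.
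\end{proof}

\subsection{Brauer groups and hyperplane sections}

\begin{lemm}\label{lemma:brauer}
A Mukai variety $X$ of dimension at least $4$ satisfies \textup{(BM)} if and only if $X(k)$ is dense in $X(\A_k)$.
\end{lemm}

\begin{proof}
Since $X$ is Fano, $\Br(X_\bk)$ is isomorphic to the torsion subgroup of $H^3(X({\bf C}),\Z)$. This subgroup vanishes. For $g\ge7$, this follows from the Lefschetz theorem. The same argument applies to GM fourfolds and fivefolds, which are deformations of complete intersections in $\Gr(2,5)$. For GM sixfolds, see \cite{DK2}. Moreover, $H^1(k,\Pic(X_\bk))=H^1(k,\Z)=0$. The map $\Br(k)\to\Br(X)$ is therefore surjective, and the Brauer--Manin set is $X(\A_k)$.
\end{proof}

When proving (BM), we may assume $X(\A_k)\ne\varnothing$. The class $H$ is then defined over $k$, because the obstruction in $\Br(k)$ vanishes at every place.

\begin{lemm}\label{lemma:induction}
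Let $n\ge4$. If all Mukai $k$-varieties of genus $g$ and dimension $n$ satisfy \textup{(BM)}, so do those of genus $g$ and dimension $n+1$.
\end{lemm}

\begin{proof}
Let $X$ have dimension $n+1$ and let $s_0,s_1$ be general sections of the very ample line bundle $\cO_X(H)$. Since $H$ generates $\Pic(X_\bk)$, all hyperplane sections are geometrically integral, hence so are all fibers of $s_1/s_0\colon X\smallsetminus\{s_0=0\}\to\A^1$. By the theorems of Bertini and Lefschetz, all but finitely many fibers are open subsets of Mukai varieties of genus $g$. Proposition~\ref{prop:fibration} applies.
\end{proof}

\subsection{The tautological bundle}

Assume $g\ge7$ and $n\ge4$, and choose an embedding $X_\bk\subset\Sigma_g\subset\Gr(r,V)$ as in the introduction. The restriction $\cU$ of the tautological subbundle is the \emph{Mukai bundle} of $X_\bk$. It is stable, it satisfies $H^0(X_\bk,\cU^\vee)=V^\vee$, and its isomorphism class does not depend on the embedding (\cite{Mu,BKM}).

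\begin{lemm}\label{lemma:descent}
The embedding $\P_{X_\bk}(\cU)\subset X_\bk\times\P(V)$ descends to an embedding $P\subset X\times B$, where $B$ is a Severi--Brauer $k$-variety. If $X(\A_k)\ne\varnothing$, we have $r[B]=0$ in $\Br(k)$.
\end{lemm}

\begin{proof}
The bundle $\cU$ is isomorphic to each of its Galois conjugates, by an isomorphism which is unique up to a scalar. This gives compatible descent data on $\P_{X_\bk}(\cU)$ and on $\P(H^0(\cU^\vee)^\vee)$. The fiber of $P$ over a $k_v$-point of $X$ is a twisted linear subspace of dimension $r-1$ of $B_{k_v}$. The class $r[B]$ therefore vanishes at every place, hence vanishes.
\end{proof}

When $[B]=0$, the subbundle $\cU\subset V\otimes\cO_X$ is defined over $k$, and $P=\P_X(\cU)$ is stably birational to $X$.

\section{GM fourfolds}\label{section:gm}

\subsection{Two fibrations}

Let $X$ be a Mukai fourfold of genus 6 whose polarization is defined over $k$. By \cite[Theorems~2.3 and~2.16]{DK1}, there is a presentation over $k$
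\[
X=\CGr(2,V_5)\cap\P(W)\cap\{q=0\}\subset\P(k\oplus\bw2V_5),
\]
where $\dim(V_5)=5$, the subspace $W$ has codimension 2, and $q$ is a quadratic form. The vertex of the cone is not on $X$, so the projection $X\to\Gr(2,V_5)$ is finite. We denote by $\cU$ the pullback of the tautological subbundle. We choose equations $\omega=\lambda=0$ for $W$ such that $\omega$ vanishes at the vertex. Thus, $\omega$ is a skew-symmetric form on $V_5$.

\begin{lemm}\label{lemma:rank}
The form $\omega$ has rank $4$.
\end{lemm}

\begin{proof}
Otherwise, its kernel $V_3$ has dimension 3, and the hyperplane $\omega=0$ is tangent to the cone along $\P(k\oplus\bw2V_3)\simeq\P^3$. This space meets $\{\lambda=q=0\}$, and $X$ is singular at the points of intersection.
\end{proof}

Let $v_0\in V_5$ span the kernel of $\omega$ and set $\overline V:=V_5/kv_0$, a symplectic vector space. For a hyperplane $V_4\subset V_5\otimes\bk$, we consider the subschemes
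\[
T:=\{x\in X\mid v_0\in\cU_x\}\qquad\text{and}\qquad S(V_4):=\{x\in X_\bk\mid \cU_x\subset V_4\}.
\]
The second one is the zero-locus of a section of $\cU^\vee$.

\begin{lemm}\label{lemma:surfaces}
We have $\dim(T)\le2$. Each scheme $S(V_4)$ has pure dimension $2$ and class $c_2(\cU)$, and
\begin{equation}\label{eq:c2}
c_2(\cU)^2=2 .
\end{equation}
A given surface in $X_\bk$ is contained in $S(V_4)$ for at most a pencil of hyperplanes $V_4$.
\end{lemm}

\begin{proof}
The scheme $T$ is cut out by $q$ in a linear subspace of $\P(k\oplus (v_0\wedge V_5))$. The scheme $S(V_4)$ is cut out by $q$ and the Pl\"ucker quadric in a linear subspace of $\P(\bk\oplus\bw2V_4)$. Their irreducible components therefore have degree at most 4. Since the degrees of $X_\bk$ and of its divisors are multiples of 10, these components have dimension at most 2.

The pushforward of $[X]$ to $\Gr(2,V_5)$ is twice the square of the Pl\"ucker class, and the square of $c_2$ of the tautological bundle is the class of a plane $\Gr(2,3)$. This gives \eqref{eq:c2}. Finally, the intersection of the schemes $S(V_4)$ for three independent hyperplanes lies in a fiber of the finite map $X\to\Gr(2,V_5)$.
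\end{proof}

Set $P:=\P_X(\cU)$ and let $P^\circ\subset P$ be the preimage of $X^\circ:=X\smallsetminus T$. We have morphisms
\[
\rho\colon P\to\P(V_5)\qquad\text{and}\qquad \pi\colon P^\circ\to\P(\overline V)\simeq\P^3,
\]
where $\pi$ is the composition of $\rho$ with the projection from $[v_0]$.

The fiber $\rho^{-1}([v])$ is defined by $\omega=\lambda=q=0$ in $\P(k\oplus(v\wedge V_5))\simeq\P^4$, hence is nonempty and geometrically connected. It follows that
\begin{equation}\label{eq:stein}
\rho_*\cO_P=\cO_{\P(V_5)} .
\end{equation}
Since $P$ is a smooth fivefold, a general fiber of $\rho$ is a smooth conic.

Over $X^\circ$, the bundle $\cU$ is a Lagrangian subbundle of $\overline V\otimes\cO$, with quotient $\cU^\vee$. Let $b\in\P(\overline V)$ be the class of a vector $v$, and set $S_b:=S(v^\perp)$, where the orthogonal is taken with respect to $\omega$. We then have an isomorphism of schemes
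\begin{equation}\label{eq:fiber}
\pi^{-1}(b)\simeq S_b\cap X^\circ .
\end{equation}

\subsection{The fibers of $\pi$}

\begin{prop}\label{prop:integral}
Outside a closed subset of $\P(\overline V)$ of codimension at least $2$, the fibers of $\pi$ are geometrically integral surfaces.
\end{prop}

\begin{proof}
We work over $\bk$. The set of points with geometrically integral fiber is constructible. It is therefore enough to show that $\pi^{-1}(b)$ is integral when $b$ is a general point of an arbitrary integral surface $\Gamma\subset\P(\overline V)$. By Lemma~\ref{lemma:surfaces}, no component of $S_b$ is then contained in $T$, hence $\pi^{-1}(b)$ is dense in $S_b$ by \eqref{eq:fiber}.

We first prove that the divisor $\pi^{-1}(\Gamma)$ is integral. Let $D\subset P$ be the closure of one of its components, with the reduced structure, and let $\mathsf C\Gamma\subset\P(V_5)$ be the cone over $\Gamma$ with vertex $[v_0]$. Since $\rho(D)\subset\mathsf C\Gamma$, the divisor $D$ misses a general fiber of $\rho$. The group $\Pic(P)$ is generated by $H$ and $\rho^*\cO(1)$, and $H$ has degree 2 on that fiber, hence $\cO_P(D)\simeq\rho^*\cO(m)$ for some $m$. By \eqref{eq:stein}, we have $D=\rho^*\Delta$ for an effective divisor $\Delta$. Its support is $\rho(D)$, so $\Delta$ is a multiple of $\mathsf C\Gamma$. As $D$ is reduced, we get $\Delta=\mathsf C\Gamma$. Thus $\pi^{-1}(\Gamma)=D\cap P^\circ$ as schemes.

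The fiber of $\pi$ over the generic point of $\Gamma$ is therefore integral. It is geometrically reduced, and its geometric components are Galois conjugate. Let $e$ be their number. For $b\in\Gamma$ general, the cycle $[S_b]$ is then the sum of $e$ integral surfaces which belong to one irreducible family, hence have the same numerical class $\sigma$. By \eqref{eq:c2}, we obtain
\[
2=[S_b]^2=e^2\sigma^2 .
\]
Since $\sigma^2$ is an integer, we have $e=1$.
\end{proof}

\begin{lemm}\label{lemma:general-fiber}
For a general $k$-point $b\in\P(\overline V)$, the surface $\pi^{-1}(b)$ is birational to a conic bundle over $\P^1$ and satisfies \textup{(BM)}.
\end{lemm}

\begin{proof}
Let $L\subset\P(V_5)$ be the line through $[v_0]$ that corresponds to $b$. The hyperplane $V_4:=v^\perp$ is the same for all $[v]\in L\smallsetminus\{[v_0]\}$, and $L\subset\P(V_4)$. The spaces $k\oplus(v\wedge V_4)$, for $[v]\in L$, are the fibers of the vector bundle
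\[
\cF:=\cO_L\oplus\bigl(\cO_L(-1)\otimes(V_4\otimes\cO_L)/\cO_L(-1)\bigr),
\]
which has rank 4 and degree $-2$. For $[v]\ne[v_0]$, the fiber $\rho^{-1}([v])$ is defined by $\lambda=q=0$ in $\P(\cF_{[v]})$.

Since $b$ is general and $\dim(P\smallsetminus P^\circ)\le3$, the fiber of $\rho$ over a general point of $L$ is a smooth conic contained in $P^\circ$. The kernel $\cE$ of $\lambda\colon\cF\to\cO_L$ therefore has rank 3 and degree at least $-2$, the form $q$ is generically nondegenerate on $\cE$, and the resulting conic bundle is birational to the integral surface $\pi^{-1}(b)$. We conclude by Lemma~\ref{lemma:conics}.
\end{proof}

\begin{prop}\label{prop:6}
Every Mukai fourfold of genus $6$ satisfies \textup{(BM)}.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:integral} and Lemma~\ref{lemma:general-fiber}, we can apply Proposition~\ref{prop:fibration} to the restriction of $\pi$ over an affine chart of $\P(\overline V)$. Thus $P$ satisfies (BM), and it is birational to $X\times\P^1$.
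\end{proof}

\section{Mukai varieties of higher genus}\label{section:higher}

In the next three propositions, we assume, as we may, that $X(\A_k)\ne\varnothing$. We keep the notation of Lemma~\ref{lemma:descent} and denote by $\rho\colon P\to B$ the projection.

\subsection{Fourfolds of genus 9 and 10}

\begin{prop}\label{prop:9-10}
Every Mukai fourfold $X$ of genus $9$ or $10$ satisfies \textup{(BM)}.
\end{prop}

\begin{proof}
Assume $g=10$. The class $[B]$ is killed by $r=2$ and by $\dim(V)=7$, hence vanishes. The lines in $\P(V)$ parameterized by $\Sigma_{10}$ sweep out a smooth quadric of dimension 5, and those through a given point of the quadric form a line in $\Sigma_{10}$. Since $X_\bk$ is a hyperplane section, $\rho$ maps the fivefold $P$ onto this quadric with linear spaces as fibers. So $P$ is birational to a smooth quadric defined over $k$.

Assume $g=9$. Over $\bk$, the fiber $\rho^{-1}([v])$ is the intersection of the three-dimensional quadric $\LGr(2,v^\perp/v)$ with two hyperplanes. As $P$ is smooth of dimension 6, there is a dense open subset $\Omega\subset B$ over which $\rho$ is a smooth conic bundle. The Lagrangian planes contained in a hyperplane of $v^\perp/v$ only form a line. For $[v]\in\Omega$, the spaces $\cU_x$ that contain $v$ therefore span $v^\perp$. It follows that the map $[v]\mapsto[v^\perp]$ is an isomorphism, defined over $k$, between $B$ and its dual. This gives $2[B]=0$. We also have $3[B]=0$, hence $B=\P(V)$, and the symplectic form and the two hyperplanes can be defined over $k$.

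Fix $[v_0]\in\Omega(k)$ and consider the map
\[
\pi\colon\rho^{-1}(\Omega\smallsetminus\{[v_0]\})\to\P(V/kv_0).
\]
Each fiber is a smooth conic bundle over a dense open subset of a line $L$, hence is geometrically integral. Let $\cF$ be the bundle on $L$ whose fiber at $[v]$ is the primitive part of $\bw2(v^\perp/v)$. It has rank 5 and carries the nondegenerate $\cO_L$-valued Pl\"ucker form, hence has degree 0. The quadric $\LGr(2,v^\perp/v)\subset\Sigma_9$ spans the fiber of $\cF(-1)\subset\bw3V\otimes\cO_L$, so the equations of $X$ give a generically surjective map $\cF\to\cO_L(1)^{\oplus2}$. Its kernel has rank 3 and degree at least $-2$, and the restriction of the Pl\"ucker form to this kernel defines our conic bundle. We conclude by Lemma~\ref{lemma:conics} and Proposition~\ref{prop:fibration}.
\end{proof}

\subsection{Fourfolds of genus 7}

The next lemma holds over any field of characteristic 0.

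\begin{lemm}\label{lemma:spinor}
Any six linear forms on the split spinor tenfold $\Sigma_7\subset\P^{15}_k$ vanish at a common $k$-point.
\end{lemm}

\begin{proof}
Let ${\bf O}$ be the split octonion algebra, with norm $N$ and polar form $\langle\ ,\ \rangle$. We use the standard model
\[
\Sigma_7=\{(a,b)\in\P({\bf O}\oplus{\bf O})\mid N(a)=N(b)=0,\ ab=0\},
\]
obtained by restricting the half-spin representation to $\mathrm{Spin}_8$. Recall that the left and right annihilators of a nonzero octonion of norm 0 are totally isotropic of dimension 4. We write $(\alpha,\beta)$ for the linear form $\langle\alpha,a\rangle+\langle\beta,b\rangle$, and we let $K$ be a 6-dimensional space of such forms.

We may assume that $K$ contains a nonzero form $s_1=(0,\beta_1)$. Indeed, for $u\in{\bf O}$, the automorphism $(a,b)\mapsto(a,b+\bar au)$ preserves $\Sigma_7$ and changes $(\alpha,\beta)$ into $(\alpha+u\bar\beta,\beta)$. This allows us to make $\alpha$ zero whenever $N(\beta)\ne0$. If $N(\beta)=0$ for all elements of $K$, the $\beta$ span a space of dimension at most 4. In that case, $K$ contains a nonzero form $(\alpha,0)$, and we apply the automorphism $(a,b)\mapsto(\bar b,\bar a)$.

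Consider the linear map $\alpha\colon K/ks_1\to{\bf O}$. Its source has dimension 5, so the preimage of a totally isotropic subspace of dimension 4 is nonzero. We obtain a form $s_2=(\alpha_2,\beta_2)\in K$, independent of $s_1$, with $N(\alpha_2)=0$. Let $I\subset{\bf O}$ be a totally isotropic subspace of dimension 4 with $\alpha_2I=0$, and let $b\in I$ be nonzero and orthogonal to $\beta_1$ and $\beta_2$. The space $J:=\{a\mid ab=0\}$ is totally isotropic of dimension 4 and contains $\alpha_2$. Therefore, $s_1$ and $s_2$ both vanish on
\[
\P(J\oplus kb)\simeq\P^4\subset\Sigma_7 .
\]
The remaining four forms vanish at a common $k$-point of this space.
\end{proof}

\begin{prop}\label{prop:7}
Every Mukai fourfold $X$ of genus $7$ satisfies \textup{(BM)}.
\end{prop}

\begin{proof}
The points of $\Sigma_7$ that contain a given isotropic vector form a quadric of dimension 6, which meets the codimension-6 linear section $X_\bk$. The image of $\rho$ is therefore the quadric of isotropic vectors. Thus $B$ contains a hypersurface of degree 2, and $2[B]=0$. Since $5[B]=0$, we get $B=\P(V)$, and the quadratic form on $V$ can be defined over $k$. It has a totally isotropic subspace of dimension 5 over each $k_v$, hence is hyperbolic by the Hasse--Minkowski theorem. So $X$ is a linear section of the split spinor tenfold. It has a $k$-point by Lemma~\ref{lemma:spinor}, and is then $k$-rational by \cite[Theorem~1.2]{KP}.
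\end{proof}

\subsection{Fivefolds of genus 8}

Here, the bundle $\cU$ need not be defined over $k$, and we use a different stably birational model.

\begin{prop}\label{prop:8}
Every Mukai fivefold $X$ of genus $8$ satisfies \textup{(BM)}.
\end{prop}

\begin{proof}
Since $2[B]=0$ and $k$ is a number field, $B$ is the Severi--Brauer variety of $M_3(D)$, where $D$ is a possibly split quaternion algebra. The corresponding form of $\Gr(2,V)$ parameterizes the free direct summands of rank 1 of the right $D$-module $D^3$, and its hyperplane sections are given by hermitian forms on $D^3$. Over $\bk$, we have $D^3=\Hom(\bk^2,V)$, and a hermitian form is a function $h(x)=\omega(xe_1,xe_2)$ with $\omega\in\bw2V^\vee$. The variety $X$ is defined by a 3-dimensional space $K$ of such forms. Its preimage $\widehat X\subset D^3$ is a $\GL_1(D)$-torsor over $X$, hence is smooth and stably birational to $X$.

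\smallskip
\emph{Step 1: a normal form for two of the equations.}
The Pfaffian defines a smooth cubic curve $C\subset\P(K)$. Indeed, if it vanished to order 2 at some $\omega$, the kernel of $\omega$ would contain a plane isotropic for all forms in $K$, and this plane would be a singular point of $X$.

Choose a basis $h_1,h_2,h$ of $K$ such that $h_1$ is nondegenerate and the line $\langle h_1,h_2\rangle$ is transverse to $C$. The endomorphism $h_1^{-1}h_2$ generates an \'etale cubic $k$-algebra $E$. Over $\bk$, its eigenspaces give a decomposition $V=V_1\oplus V_2\oplus V_3$ into planes which are mutually orthogonal for $h_1$ and $h_2$. The module $D^3$ is then free of rank 1 over $R:=E\otimes_kD$. A generator identifies $D^3$ with $R$ and each $V_i$ with $\bk^2$, so that a $\bk$-point of $R$ is a triple $x=(x_1,x_2,x_3)$ of $2\times2$ matrices. Let $N\colon R\to E$ be the reduced norm. The forms $h_1$ and $h_2$ are linear combinations of the $\det(x_i)$. As the three eigenvalues are distinct, the equations $h_1=h_2=0$ say that $N(x)$ is proportional to a fixed invertible element $c\in E$.

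The open subset $\widehat X^\circ\subset\widehat X$ where $N(x)\ne0$ is nonempty, since $K$ contains no form of rank 2. It has points over each $k_v$. In particular, for each real place $v$, some multiple $t_vc$ with $t_v\in k_v^\times$ is a reduced norm from $R\otimes k_v$. Take $t\in k^\times$ with the same signs as the $t_v$. By the Hasse--Schilling theorem, $tc$ is a reduced norm from $R$. After changing the generator, we may therefore assume $c=1$. Consider the algebraic $k$-groups
\[
G:=\{x\in R^\times\mid N(x)\in{\bf G}_m\}\qquad\text{and}\qquad G_1:=\{x\in R^\times\mid N(x)=1\}.
\]
The variety $\widehat X^\circ$ is the smooth hypersurface $h=0$ in $G$. Over $\bk$, we have
\begin{equation}\label{eq:h}
h(x)=\sum_ia_i\det(x_i)+\sum_{i<j}\bigl(\beta_{ij}(x_ie_1,x_je_2)-\beta_{ij}(x_ie_2,x_je_1)\bigr),
\end{equation}
where $\beta_{ij}$ is the pairing between $V_i$ and $V_j$ induced by $h$.

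\smallskip
\emph{Step 2: the choice of the generator.}
No nonzero $u\in V_i$ is orthogonal for $h$ to both of the other summands. Otherwise, contraction with $u$ would map $K$ to the line $(V_i/u)^\vee$, and $C$ would contain a line. This has two consequences. First, the common zero-locus of the $\beta_{ij}$ in $\P(V_1)\times\P(V_2)\times\P(V_3)$ has dimension at most 1: at least two of these pairings are nonzero, say $\beta_{12}$ and $\beta_{13}$, and a common component of their zero-loci would have the form $\{[u]\}\times\P^1\times\P^1$. Second, if $\{i,j,l\}=\{1,2,3\}$ and $\beta_{ij}$, $\beta_{il}$ are both degenerate, they have rank 1 and distinct kernels in $V_i$.

We may still multiply the generator by any element of $G_1(k)$, and this group is Zariski dense in $(G_1)_\bk=\mathrm{SL}_2^3$. For a general choice, the diagonal of $(\P^1)^3$ misses the above zero-locus. Moreover, when $\beta_{ij}$ and $\beta_{il}$ have rank 1, their kernels in $V_j=\bk^2$ and $V_l=\bk^2$ are distinct. Thus
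\begin{itemize}
\item[(a)] for $u\in\bk^2$ nonzero, the three numbers $\beta_{ij}(u,u)$ are not all zero;
\item[(b)] for $\{i,j,l\}=\{1,2,3\}$, a general linear combination of the bilinear forms $\beta_{ij}$ and $\beta_{il}$ on $\bk^2$ is nondegenerate.
\end{itemize}

\smallskip
\emph{Step 3: a quadric surface fibration.}
The multiplication $\GL_1(D)\times G_1\to G$ is smooth, and its fiber over $x$ is the smooth affine quadric $\{\gamma\in D\mid N(\gamma)=N(x)\}$. If $x$ is defined over a field $F$, this quadric has a point over $E\otimes F$, hence over an extension of $F$ of odd degree. By Springer's theorem, it has an $F$-point, hence is $F$-rational. It follows that the hypersurface
\[
Z:=\{([\gamma],y)\in\P(D)\times G_1\mid h(\gamma y)=0\}
\]
is smooth where $\gamma$ is invertible, and that this open subset of $Z$ is stably birational to $X$.

If $\gamma=u\otimes\kappa$ has rank 1, with $u\in\bk^2$ and $\kappa\in(\bk^2)^\vee$, formula \eqref{eq:h} gives
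\[
h(\gamma y)=\sum_{i<j}\beta_{ij}(u,u)\det(\kappa y_i,\kappa y_j).
\]
By (a), this is a quadratic form of rank 4 in the $\kappa y_i$. The map $y\mapsto(\kappa y_i)_i$ is smooth, so the singular points of $Z$ with this $[\gamma]$ form a set of dimension at most $9-4=5$. The singular locus of $Z$ therefore has dimension at most 7, and its image in $G_1$ has codimension at least 2.

This implies that the quadratic form $\gamma\mapsto h(\gamma y)$ has rank at least 3 outside a subset of codimension at least 2 in $G_1$. Suppose indeed that it has corank at least 2 along a divisor, and let $y$ be a general point of that divisor. The derivatives of the form along the divisor vanish on its kernel, and the transverse derivative vanishes at some point of the projectivized kernel. This is a singular point of $Z$ over $y$, a contradiction.

\smallskip
\emph{Step 4: extension to an affine space.}
Let $\A^9\subset R$ be the space of pure quaternions and, for $\xi\in\A^9$, set $n_i:=1+\det(\xi_i)$. The Cayley transform
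\[
y(\xi):=(1+\xi)^2/(1+N(\xi))
\]
is an open embedding of $\{n_1n_2n_3\ne0\}$ into $G_1$. By \eqref{eq:h}, the quadratic form
\[
\Phi_\xi(\gamma):=n_1n_2n_3\,h(\gamma\, y(\xi))
\]
depends polynomially on $\xi$, and it is defined over $k$.

At a general point of $\{n_1=0\}$, the matrix $(1+\xi_1)^2$ has rank 1. Let $u$ span its image and let $w$ span its kernel. Then $\Phi_\xi(\gamma)$ is a nonzero multiple of
\[
\beta_{12}(\gamma u,\gamma y_2w)+\beta_{13}(\gamma u,\gamma y_3w).
\]
Complete $u$ to a basis $u,u'$ of $\bk^2$ and write $y_jw=s_ju+t_ju'$; the pair $(t_2,t_3)$ is general. In the coordinates $p=\gamma u$ and $p'=\gamma u'$ on $D_\bk$, the last expression is
\[
(s_2\beta_{12}+s_3\beta_{13})(p,p)+(t_2\beta_{12}+t_3\beta_{13})(p,p'),
\]
which is nondegenerate by (b). The same argument applies to $n_2$ and $n_3$.

After removing a subset of codimension at least 2 from $\A^9$, the hypersurface $\{\Phi=0\}\subset\P(D)\times\A^9$ is therefore smooth, its fibers are geometrically integral quadric surfaces, and it is stably birational to $X$. We conclude by Proposition~\ref{prop:fibration}.
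\end{proof}

\subsection{The main theorem}

\begin{theo}\label{theorem:main}
Let $X$ be a Mukai variety of genus $g$ and dimension $n\ge4$ over a number field $k$, with $(g,n)\ne(8,4)$. Then $X(k)$ is dense in $X(\A_k)$. In particular, all smooth GM fourfolds, fivefolds, and sixfolds over $k$ satisfy the Hasse principle and weak approximation.
\end{theo}

\begin{proof}
By Propositions~\ref{prop:6}, \ref{prop:9-10}, \ref{prop:7}, and~\ref{prop:8}, property (BM) holds when $(g,n)$ is $(6,4)$, $(7,4)$, $(8,5)$, $(9,4)$, or $(10,4)$. It holds in all higher dimensions by Lemma~\ref{lemma:induction}. The theorem then follows from Lemma~\ref{lemma:brauer}.
\end{proof}

Although GM fivefolds and sixfolds are geometrically rational (\cite[Proposition~4.2]{DK1}), weak approximation for them cannot be explained by rationality over $k$. For $n\in\{4,5,6\}$, let $M$ be a smooth $n$-dimensional linear section of $\Gr(2,5)$ over ${\bf Q}$, with coordinates $y_i$ such that the line $\{y_2=y_3=\dots=0\}$ meets $M$ in exactly two points, both rational. Let $q$ be a general small perturbation of $y_0^2+y_1^2-A\sum_{i\ge2}y_i^2$, with $A\gg0$, scaled by a positive constant so as to take a square value at the first point. The double cover $z^2=q$ of $M$ is a smooth GM variety with a rational point. Its real locus is disconnected, so it is not stably rational over ${\bf Q}$. By Theorem~\ref{theorem:main}, its rational points are nonetheless dense in each real component.

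Finally, let $X$ be a Mukai fourfold of genus 8. If $X(k)\ne\varnothing$, it is rational by \cite[Theorem~1.2]{KP}, so weak approximation holds. This is the case when $[B]=0$, because $\rho\colon P\to\P^5$ is then birational. We do not know whether $X$ satisfies the Hasse principle when $[B]\ne0$.

\begin{thebibliography}{HWW}

\bibitem[BKM]{BKM} A.~Bayer, A.~Kuznetsov, E.~Macr\`\i, Mukai models of Fano varieties, arXiv:2501.16157.

\bibitem[BMP]{BMP} V.~Benedetti, L.~Manivel, N.~Perrin, Quantum cohomology and irrationality of Gushel--Mukai fourfolds, arXiv:2603.17487.

\bibitem[BMS]{BMS} T.~D.~Browning, L.~Matthiesen, A.~N.~Skorobogatov, Rational points on pencils of conics and quadrics with many degenerate fibers, \emph{Ann. of Math.} {\bf180} (2014), 381--402.

\bibitem[CT1]{CT1} J.-L.~Colliot-Th\'el\`ene, Surfaces rationnelles fibr\'ees en coniques de degr\'e 4, in \emph{S\'eminaire de Th\'eorie des Nombres, Paris 1988--1989}, Progr. Math. {\bf91}, Birkh\"auser, 1990.

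\bibitem[CT2]{CT2} J.-L.~Colliot-Th\'el\`ene, Points rationnels sur les fibrations, in \emph{Higher dimensional varieties and rational points (Budapest, 2001)}, Springer, 2003.

\bibitem[CSS]{CSS} J.-L.~Colliot-Th\'el\`ene, J.-J.~Sansuc, P.~Swinnerton-Dyer, Intersections of two quadrics and Ch\^atelet surfaces I, II, \emph{J. Reine Angew. Math.} {\bf373} (1987), 37--107, and {\bf374} (1987), 72--168.

\bibitem[CTS]{CTS} J.-L.~Colliot-Th\'el\`ene, A.~N.~Skorobogatov, \emph{The Brauer--Grothendieck group}, Springer, 2021.

\bibitem[DK1]{DK1} O.~Debarre, A.~Kuznetsov, Gushel--Mukai varieties: classification and birationalities, \emph{Algebr. Geom.} {\bf5} (2018), 15--76.

\bibitem[DK2]{DK2} O.~Debarre, A.~Kuznetsov, On the cohomology of Gushel--Mukai sixfolds, arXiv preprint, 2016.

\bibitem[GHS]{GHS} T.~Graber, J.~Harris, J.~Starr, Families of rationally connected varieties, \emph{J. Amer. Math. Soc.} {\bf16} (2003), 57--67.

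\bibitem[Ha]{Ha} D.~Harari, M\'ethode des fibrations et obstruction de Manin, \emph{Duke Math. J.} {\bf75} (1994), 221--260.

\bibitem[HWW]{HWW} Y.~Harpaz, D.~Wei, O.~Wittenberg, Rational points on fibrations with few non-split fibres, \emph{J. Reine Angew. Math.} {\bf791} (2022); arXiv:2109.03547.

\bibitem[KP]{KP} A.~Kuznetsov, Yu.~Prokhorov, Rationality of Mukai varieties over non-closed fields, in \emph{Rationality of varieties}, Progr. Math. {\bf342}, Birkh\"auser, 2021; arXiv:2003.10761.

\bibitem[Mu]{Mu} S.~Mukai, Biregular classification of Fano 3-folds and Fano manifolds of coindex 3, \emph{Proc. Nat. Acad. Sci. U.S.A.} {\bf86} (1989), 3000--3002.

\bibitem[Pi]{Pi} M.~Pieropan, On rationally connected varieties over $C_1$ fields of characteristic 0, arXiv:1905.02227.

\bibitem[Sa]{Sa} P.~Salberger, Sur l'arithm\'etique de certaines surfaces de del Pezzo, \emph{C. R. Acad. Sci. Paris S\'er. I Math.} {\bf303} (1986), 273--276.

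\end{thebibliography}

\end{document}
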